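# Minimal Succinct Automata without Generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zetzsche's thesis proves a theorem that unifies the minimality results for several canonical automata with side-effects in a monad. Its proof builds an automaton from generators of an algebra and compares it with others through image factorisations. We give a proof that needs neither. The minimal bialgebra, read as an automaton that never uses its side-effects, is already closed, and the theorem follows by choosing a smallest closed automaton with the same behaviours. The argument covers sets and nominal sets alike. We then show that over sets the generator construction attains this minimum, while over nominal sets it can fail to. Finally, we give a short proof of the correctness of the thesis's learning algorithm $\mathsf{GL}^*$.

## 1 Introduction

A regular language determines its smallest deterministic automaton up to isomorphism, but it may have several smallest non-deterministic ones. Canonical acceptors such as the átomaton [4] are therefore minimal only within a restricted class. The theorem *Minimal Succinct Automata* of Zetzsche [11, Section 4.6], first published with van Heerdt, Sammartino and Silva [12, Theorem 32], describes such classes uniformly in terms of two monads.

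The proof in [11, 12], the only one we know, has three stages. It turns a size-minimal generator into an automaton. It proves this automaton closed by comparing three image factorisations. It then turns each competing automaton back into a generator. We observe that the theorem needs none of these translations, and make the following contributions:

- We prove the theorem from one commutative diagram, whose two squares are axioms up to naturality (Theorem 4).
- We show separately that, over sets, the automaton built in [11] is a valid witness (Proposition 5). The applications to particular canonical automata are thus retained.
- We show that, over nominal sets, this automaton need not be a witness (Example 6). The original proof has a gap in that case, which our proof closes.
- The chapter of [11] on guarded programs has a main result of its own, the correctness of $\mathsf{GL}^*$. We prove it by a counting argument (Theorem 7).

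Section 4.1 contains the whole proof of the minimality theorem and depends only on Section 3.

## 2 Overview of the Approach

Consider $L=(a+b)^*a$. Call a non-deterministic automaton *closed* if the languages accepted by its sets of states are closed under Boolean operations.

The residuals of $L$ generate a Boolean algebra $M$ of eight languages, with atoms $L$, $\{\varepsilon\}$ and $(a+b)^*b$. Taking residuals makes $M$ a deterministic automaton. Now read it as a non-deterministic one. Its sets of states accept unions of members of $M$, and these lie in $M$. So this automaton is closed, and its family of languages is exactly $M$.

The family of any other closed automaton for $L$ is a Boolean algebra containing the residuals of $L$, so it includes $M$. Hence $M$ is the least possible family, and it is attained. Among the automata attaining it, one has the fewest states.

This is the entire argument. It does not require us to know that the three-state átomaton is such an automaton. That is a separate question, and the only one for which generators matter.

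## 3 Preliminaries

We work in the category of sets or of nominal sets. The size $|X|$ is the cardinality of $X$, or, if one prefers in the nominal case, its number of orbits. As usual we assume the axiom of choice, so sizes are well-ordered.

Fix an endofunctor $F$ with a final coalgebra $(\Omega,\omega)$. For a coalgebra $Z$, let $\mathsf{obs}_Z\colon Z\to\Omega$ be the unique homomorphism, and call its image $\mathsf{Beh}(Z)$ the set of *behaviours* of $Z$. A coalgebra pointed at $z$ *accepts* $\mathsf{obs}_Z(z)$. A homomorphism $f\colon Z\to Z'$ satisfies $\mathsf{obs}_{Z'}\circ f=\mathsf{obs}_Z$ by finality. Hence

$$\mathsf{Beh}(Z)\subseteq\mathsf{Beh}(Z'),\quad\text{with equality if $f$ is surjective.}\tag{1}$$

A *distributive law* of a monad $(U,\eta,\mu)$ over $F$ is a natural transformation $\lambda\colon UF\Rightarrow FU$ with $\lambda\circ\eta=F\eta$ and $\lambda\circ\mu=F\mu\circ\lambda\circ U\lambda$. We omit components when the types determine them. A *$\lambda$-bialgebra* $(Z,h,k)$ is a $U$-algebra $h\colon UZ\to Z$ together with a coalgebra $k\colon Z\to FZ$ such that

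$$k\circ h=Fh\circ\lambda\circ Uk.\tag{2}$$

A *$U$-succinct automaton* $\mathcal X=(X,c)$ is a map $c\colon X\to FUX$. Its *determinisation* [8] is

$$\mathsf{exp}_U(\mathcal X)=(UX,\mu,c^\sharp),\qquad c^\sharp=F\mu\circ\lambda\circ Uc.$$

This is a bialgebra, since naturality, the second axiom of $\lambda$ and associativity of $\mu$ give

$$c^\sharp\circ\mu=F(\mu\circ\mu)\circ\lambda\circ U\lambda\circ UUc=F(\mu\circ U\mu)\circ\lambda\circ U(\lambda\circ Uc)=F\mu\circ\lambda\circ Uc^\sharp.$$

A *pointed* succinct automaton has an initial element in $UX$, and accepts what its determinisation accepts from there.

From now on, fix monads $S,T$ with distributive laws $\lambda^S,\lambda^T$ over $F$, and a homomorphism $\alpha$ between these laws. The next three definitions are those of [11].

**Definition 1 (Distributive Law Homomorphism).** A homomorphism $\alpha\colon\lambda^S\to\lambda^T$ is a natural transformation $\alpha\colon T\Rightarrow S$ with

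$$\alpha\circ\eta^T=\eta^S,\qquad \alpha\circ\mu^T=\mu^S\circ\alpha\circ T\alpha,\qquad \lambda^S\circ\alpha=F\alpha\circ\lambda^T.$$

A $T$-succinct automaton $\mathcal X=(X,c)$ yields the $S$-succinct automaton $\mathsf{ext}(\mathcal X)=(X,F\alpha\circ c)$. It therefore has two sets of behaviours:

$$\mathsf{Beh}_T(\mathcal X)=\mathsf{Beh}(\mathsf{exp}_T(\mathcal X)),\qquad \mathsf{Beh}_S(\mathcal X)=\mathsf{Beh}(\mathsf{exp}_S(\mathsf{ext}(\mathcal X))).$$

**Definition 2 (Closedness).** $\mathcal X$ is *$\alpha$-closed* if $\mathsf{Beh}_T(\mathcal X)=\mathsf{Beh}_S(\mathcal X)$.

In [11] these two images are treated as sub-bialgebras of $\Omega$, and a certain diagonal map between them is required to be invertible. That map commutes with the inclusions into $\Omega$, so the requirement is the same.

**Definition 3 (Minimal Bialgebra).** A pointed $\lambda^S$-bialgebra $\mathbb M$ accepting $L\in\Omega$ is *minimal* if $\mathsf{obs}_{\mathbb M}$ is injective and $\mathsf{Beh}(\mathbb M)\subseteq\mathsf{Beh}(\mathbb B)$ for every pointed $\lambda^S$-bialgebra $\mathbb B$ accepting $L$.

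This is the sense in which the proof in [11] uses minimality for general $F$. For deterministic automata over an alphabet $A$, the thesis phrases the second condition as reachability of all states from $S(A^*)$. That implies ours. The behaviours of $\mathbb M$ are then the $S$-combinations of residuals of $L$, and these lie in every sub-bialgebra of $\Omega$ containing $L$.

## 4 Minimality

### 4.1 The Minimality Theorem

The statement below is that of [11], where $\mathsf{Beh}_T(\mathcal X)$ is written $\mathsf{im}(\mathsf{obs}_{\mathsf{exp}_T(\mathcal X)})$. We omit its hypothesis that a size-minimal generator exists, as we do not use it.

**Theorem 4 (Minimal Succinct Automata).** *Let $L\in\Omega$ be accepted by a minimal pointed $\lambda^S$-bialgebra $\mathbb M=(M,h,k,m)$. Then some pointed $\alpha$-closed $T$-succinct automaton $\mathcal X$ accepts $L$ and satisfies the following, for every pointed $\alpha$-closed $T$-succinct automaton $\mathcal Y$ accepting $L$:*

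1. *$\mathsf{Beh}_T(\mathcal X)\subseteq\mathsf{Beh}_T(\mathcal Y)$;*
2. *if $\mathsf{Beh}_T(\mathcal X)=\mathsf{Beh}_T(\mathcal Y)$, then the carriers satisfy $|X|\le|Y|$.*

*Proof.* Let $\mathscr K$ be the class of pointed $\alpha$-closed $T$-succinct automata $\mathcal Y$ that accept $L$ and have $\mathsf{Beh}_T(\mathcal Y)=\mathsf{Beh}(\mathbb M)$.

We claim that $\mathscr K$ contains $\mathcal M=(M,F\eta^T\circ k)$, pointed at $\eta^T(m)$. We have $\mathsf{ext}(\mathcal M)=(M,F\eta^S\circ k)$, and for either monad $U$,

$$(F\eta\circ k)^\sharp=F(\mu\circ U\eta)\circ\lambda\circ Uk=\lambda\circ Uk.$$

So the two determinisations of $\mathcal M$ are the first two columns of the following diagram:

$$\begin{array}{ccccc}
TM&\xrightarrow{\ \alpha\ }&SM&\xrightarrow{\ h\ }&M\\[2pt]
\big\downarrow{\scriptstyle\lambda^T\circ Tk}&&\big\downarrow{\scriptstyle\lambda^S\circ Sk}&&\big\downarrow{\scriptstyle k}\\[2pt]
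FTM&\xrightarrow{\ F\alpha\ }&FSM&\xrightarrow{\ Fh\ }&FM
\end{array}\tag{3}$$

The left square commutes by the naturality and the third axiom of $\alpha$. The right square is (2). Thus (1) gives

$$\mathsf{Beh}_T(\mathcal M)\subseteq\mathsf{Beh}_S(\mathcal M)\subseteq\mathsf{Beh}(\mathbb M).$$

Since $h\circ\alpha\circ\eta^T=h\circ\eta^S=\mathsf{id}$, the top row is surjective and sends $\eta^T(m)$ to $m$. Hence the three sets are equal and $\mathcal M$ accepts $L$, which proves the claim.

Choose $\mathcal X\in\mathscr K$ of least size, and let $\mathcal Y$ be $\alpha$-closed and accept $L$. Then $L\in\mathsf{Beh}_T(\mathcal Y)=\mathsf{Beh}_S(\mathcal Y)$, so the $\lambda^S$-bialgebra $\mathsf{exp}_S(\mathsf{ext}(\mathcal Y))$ accepts $L$ from one of its states. By minimality of $\mathbb M$,

$$\mathsf{Beh}_T(\mathcal X)=\mathsf{Beh}(\mathbb M)\subseteq\mathsf{Beh}_S(\mathcal Y)=\mathsf{Beh}_T(\mathcal Y).$$

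If equality holds, then $\mathcal Y\in\mathscr K$, and so $|X|\le|Y|$. ∎

### 4.2 Relationship to Generators

The applications in [11] use not just the theorem but also the particular witness built in its proof. We now recover that witness, keeping the notation above.

Put $h_T=h\circ\alpha\colon TM\to M$. We saw that $h_T\circ\eta^T=\mathsf{id}$. Moreover,

$$h_T\circ\mu^T=h\circ\mu^S\circ\alpha\circ T\alpha=h\circ Sh\circ\alpha\circ T\alpha=h_T\circ Th_T.$$

So $(M,h_T)$ is a $T$-algebra, and the outer rectangle of (3) makes $(M,h_T,k)$ a $\lambda^T$-bialgebra. A *generator* for this algebra is a triple $(X,\ i\colon X\to M,\ d\colon M\to TX)$ with $h_T\circ Ti\circ d=\mathsf{id}$. It induces the automaton $(X,Fd\circ k\circ i)$, pointed at $d(m)$.

**Proposition 5.** *The automaton induced by any generator lies in $\mathscr K$. Conversely, over sets, the carrier of any member of $\mathscr K$ carries a generator. Over sets, a size-minimal generator therefore induces a witness for Theorem 4.*

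*Proof.* Let $(X,i,d)$ be a generator. We treat both monads at once, with $d_T=d$, $d_S=\alpha\circ d$ and $h_S=h$. For $U\in\{S,T\}$ put

$$e=h_U\circ Ui,\qquad c=Fd_U\circ k\circ i.$$

Then $e\circ d_U=\mathsf{id}$, where for $U=S$ we use the naturality of $\alpha$. Hence $Fe\circ c=k\circ i$. The algebra law gives $e\circ\mu=h_U\circ Ue$, and so

$$Fe\circ c^\sharp=Fh_U\circ FUe\circ\lambda\circ Uc=Fh_U\circ\lambda\circ U(Fe\circ c)=Fh_U\circ\lambda\circ Uk\circ Ui=k\circ e.$$

Thus $e$ is a surjective coalgebra homomorphism sending $d_U(m)$ to $m$. By (1), the induced automaton lies in $\mathscr K$.

For the converse, let $\zeta\colon T\Omega\to\Omega$ be the behaviour map of the coalgebra $\lambda^T\circ T\omega$. Every $\lambda^T$-bialgebra $(Z,b,z)$ satisfies

$$\mathsf{obs}_Z\circ b=\zeta\circ T\mathsf{obs}_Z,$$

because both sides are coalgebra homomorphisms from $(TZ,\lambda^T\circ Tz)$ to $\Omega$.

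Now let $\mathcal Y\in\mathscr K$, and let $o\colon TY\to\Omega$ be the behaviour map of its determinisation. As $\mathsf{obs}_{\mathbb M}$ is injective and has the same image as $o$, we have $o=\mathsf{obs}_{\mathbb M}\circ g$ for a surjection $g\colon TY\to M$. With $j=g\circ\eta^T$,

$$\mathsf{obs}_{\mathbb M}\circ h_T\circ Tj=\zeta\circ To\circ T\eta^T=o\circ\mu^T\circ T\eta^T=o.$$

Hence $g=h_T\circ Tj$, and any section $s$ of $g$ gives a generator $(Y,j,s)$. ∎

Only the last step is specific to sets. It also works for the nominal powerset monad, with the equivariant section $s(x)=\{y\mid j(y)\le x\}$. In general, however, an equivariant surjection need not have an equivariant section. The proof in [11] passes over this point, and the next example shows that it matters.

**Example 6.** Work in nominal sets over the atoms $\mathbb A$. Let $FX=2\times X$, so that $\Omega$ consists of the languages over one letter $a$. Let $S=T$ be the exception monad $TX=X+\{\bot\}+\mathbb A$, and let $\alpha=\mathsf{id}$. The distributive law sends $\bot$ to $(0,\bot)$ and each atom $n$ to $(1,n)$.

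In every bialgebra, the value of $\bot$ has behaviour $\emptyset$ and the value of each atom has behaviour $a^*$. The minimal bialgebra for $L=\{\varepsilon\}$ is thus $M=\{\emptyset,\{\varepsilon\},a^*\}$, with the trivial permutation action. The one-state automaton $y\mapsto(1,\bot)$, pointed at $y$, lies in $\mathscr K$.

Let $(X,i,d)$ be a generator. By equivariance, $d$ takes values among the fixed points of $TX$, and these lie in $X+\{\bot\}$. Since $\bot$ evaluates to $\emptyset$, the elements $d(\{\varepsilon\})$ and $d(a^*)$ are distinct fixed points of $X$. So $X$ has at least two orbits, and no generator induces a witness for Theorem 4.

## 5 Learning $m(\mathscr X)$

We turn to the correctness of $\mathsf{GL}^*$ ([11, Section 3.5], [13]). This section is independent of the previous ones.

Fix finite sets $\mathsf{At}$ and $\Sigma$, and let $\mathsf{GS}=(\mathsf{At}\cdot\Sigma)^*\cdot\mathsf{At}$. A *$G$-automaton* has a set $Q$ of states, an initial state, and values $\delta(q)(a)\in\{0,1\}+\Sigma\times Q$ for $q\in Q$ and $a\in\mathsf{At}$. If $\delta(q)(a)=(p,q')$, we speak of an *$ap$-transition* from $q$ to $q'$. The language $[\![q]\!]\subseteq\mathsf{GS}$ is defined as follows:

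- $a\in[\![q]\!]$ iff $\delta(q)(a)=1$;
- $ape\in[\![q]\!]$ iff $q$ has an $ap$-transition to some $q'$ with $e\in[\![q']\!]$.

The automaton is *normal* if the target of every transition has a non-empty language. Write $u^{-1}L=\{e\in\mathsf{GS}\mid ue\in L\}$. In any automaton accepting $L$, a non-empty $u^{-1}L$ is the language of the state reached by $u$.

Let $\mathscr X$ be a finite normal automaton accepting $L$. Its *minimisation* $m(\mathscr X)$ has as states the languages of the reachable states of $\mathscr X$. By normality they form the finite set

$$D=\{L\}\cup\{u^{-1}L\mid u^{-1}L\neq\emptyset\}.$$

The initial state is $L$. For $K\in D$, the value $\delta(K)(a)$ is $(p,(ap)^{-1}K)$ if $(ap)^{-1}K\ne\emptyset$, is $1$ if $a\in K$, and is $0$ otherwise. These cases are exclusive, and $p$ is unique, because $K$ is the language of a state of $\mathscr X$.

The algorithm $\mathsf{GL}^*$ maintains a set $P$ of words, initially $\{\varepsilon\}$, and a set $E\subseteq\mathsf{GS}$, initially $\mathsf{At}$. Membership queries provide $\mathsf{row}(u)=u^{-1}L\cap E$. It repeats three steps:

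1. While some $u\in P\cdot\mathsf{At}\cdot\Sigma$ has a non-empty row different from all rows of $P$, add $u$ to $P$.
2. Submit the hypothesis $H$ with states $P$ and initial state $\varepsilon$. Here $\delta(s)(a)$ is $(p,t)$ if $\mathsf{row}(sap)=\mathsf{row}(t)\ne\emptyset$, is $1$ if $a\in\mathsf{row}(s)$, and is $0$ otherwise.
3. If $H$ accepts $L$, return it. Otherwise receive a string $z$ on which $H$ is wrong, and add to $E$ all suffixes of $z$ in $\mathsf{GS}$, including $z$.

**Theorem 7.** *$\mathsf{GL}^*$ terminates and returns an automaton isomorphic to $m(\mathscr X)$.*

*Proof.* The rows of $P$ are pairwise distinct, and non-empty except possibly for that of $\varepsilon$. Indeed, step 1 preserves this, and so does enlarging $E$. Hence $s\mapsto s^{-1}L$ embeds $P$ into $D$. It follows that $|P|\le|D|$, that step 1 terminates, and that $H$ is well-defined.

Next we show that

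$$[\![s]\!]_H\cap E=\mathsf{row}(s)\qquad\text{for all }s\in P,\tag{4}$$

by induction on the length of a string in $E$. For strings in $\mathsf{At}$ this is the definition of $H$. If $ape\in E$, then $e\in E$, and $ape\in\mathsf{row}(s)$ iff $e\in\mathsf{row}(sap)$. After step 1, this holds iff $s$ has an $ap$-transition to some $t$ with $e\in\mathsf{row}(t)$. By induction, that is equivalent to $ape\in[\![s]\!]_H$.

By (4) for $s=\varepsilon$, each hypothesis is correct on all earlier counterexamples. So no two hypotheses accept the same language. Only finitely many languages are accepted by automata with at most $|D|$ states, so the algorithm terminates.

The final $H$ accepts $L$, so every member of $D$ is the language of a state of $H$. As $|P|\le|D|$, the map $s\mapsto[\![s]\!]_H$ is a bijection $P\to D$, and it sends $\varepsilon$ to $L$. By (4), $H$ is normal. Thus $s$ has an $ap$-transition exactly when $(ap)^{-1}[\![s]\!]_H\ne\emptyset$, and the target then accepts this language. Also, $\delta(s)(a)=1$ iff $a\in[\![s]\!]_H$. These are the rules defining $m(\mathscr X)$, so the bijection is an isomorphism. ∎

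**Remark 8.** The theorem makes no claim about the number of queries, but a bound follows quickly. Let $P^+$ be the set of words in $P$ with a non-empty row, and suppose it does not grow between two consecutive hypotheses. Then $P$ is unchanged. Each new row of a word $sap$ is empty or equals the new row of some $t\in P^+$, and intersecting with the old $E$ shows that the same held before. So the two hypotheses coincide, which is impossible. There are therefore at most $|D|$ counterexamples.

## 6 Related Work

The framework and both theorems are due to Zetzsche and his coauthors [11, 12, 13]. Theorem 4 generalises results of Myers, Adámek, Milius and Urbat [7], who likewise order automata first by the languages they accept and then by their number of states.

The ingredients of our proof are known. Turi and Plotkin [9] read (2) as saying that $h$ is a coalgebra homomorphism, and they construct the map $\zeta$. Van Heerdt, Moerman, Sammartino and Silva [10] note that every algebra generates itself, and they regard a deterministic automaton as one with trivial side-effects. Both observations also appear in [11]. Our contribution is to notice that this trivial automaton is $\alpha$-closed and already attains the least set of behaviours, which suffices for the theorem.

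Generators are the *scoops* of Arbib and Manes [3]. The first calculation in Proposition 5 is theirs, in the form given in [10, 11]. The converse spells out the last step of the proof in [11].

In Section 5, the induction proving (4) goes back to Angluin [1] and also occurs in [11]. Termination by eliminating candidates from a finite class is the principle of exhaustive search with equivalence queries [2]. Here it replaces the three results of [11] that compare the hypotheses before and after a counterexample. Deriving progress from the impossibility of an unchanged hypothesis, as in Remark 8, is also standard; see for instance [5]. The handling of counterexamples in the algorithm is that of Maler and Pnueli [6].

## 7 Discussion and Future Work

We have separated the existence of a minimal closed automaton from its construction. Existence follows from diagram (3) and the well-ordering of sizes. The construction by generators depends in addition on splitting a surjection, which is always possible for sets but not for nominal sets.

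It would be useful to characterise the nominal monads for which size-minimal generators always give minimal automata. For the remaining monads, one may ask for an explicit description of the smallest members of $\mathscr K$.

## References

1. D. Angluin. Learning regular sets from queries and counterexamples. *Information and Computation* 75(2):87–106, 1987.
2. D. Angluin. Queries and concept learning. *Machine Learning* 2(4):319–342, 1988.
3. M. A. Arbib and E. G. Manes. Fuzzy machines in a category. *Bulletin of the Australian Mathematical Society* 13(2):169–210, 1975.
4. J. A. Brzozowski and H. Tamm. Theory of átomata. *Theoretical Computer Science* 539:13–27, 2014.
5. T. Colcombet, D. Petrişan and R. Stabile. Learning automata and transducers: a categorical approach. *CSL*, 2021. arXiv:2010.13675.
6. O. Maler and A. Pnueli. On the learnability of infinitary regular sets. *Information and Computation* 118(2):316–326, 1995.
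7. R. S. R. Myers, J. Adámek, S. Milius and H. Urbat. Coalgebraic constructions of canonical nondeterministic automata. *Theoretical Computer Science* 604:81–101, 2015.
8. A. Silva, F. Bonchi, M. Bonsangue and J. Rutten. Generalizing the powerset construction, coalgebraically. *FSTTCS*, 272–283, 2010.
9. D. Turi and G. Plotkin. Towards a mathematical operational semantics. *LICS*, 280–291, 1997.
10. G. van Heerdt, J. Moerman, M. Sammartino and A. Silva. A (co)algebraic theory of succinct automata. *Journal of Logical and Algebraic Methods in Programming* 105:112–125, 2019.
11. S. Zetzsche. *Canonical Algebraic Generators in Automata Learning.* PhD thesis, University College London, 2023. arXiv:2308.04222.
12. S. Zetzsche, G. van Heerdt, M. Sammartino and A. Silva. Canonical automata via distributive law homomorphisms. *EPTCS* 351:296–313, 2021. arXiv:2104.13421.
13. S. Zetzsche, A. Silva and M. Sammartino. Guarded Kleene algebra with tests: automata learning. *ENTICS* 1, 2023. arXiv:2204.14153.
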